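\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
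\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title{Fractions, dependent products and univalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is about the constraints that dependent type theory places on a homotopy theory. We show that every left
exact functor from a locally cartesian closed $\infty$-category to Segal spaces takes values in Bousfield-Segal spaces.
In particular, every cocategory object in an $\infty$-topos is a cogroupoid. A variant of the argument shows that every
homotopy coassociative co-H-object is a cogroup, with no connectivity hypothesis.

We then show that the right adjoints between $\infty$-toposes which preserve dependent products are exactly the
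inverse images of locally contractible geometric morphisms followed by inclusions of subtoposes. This characterizes the
right proper Bousfield localizations which retain univalence. As applications, we list all right proper localizations
of the model structure for Segal spaces, and all univalent localizations of the Reedy model structure on bisimplicial
sets.
\end{abstract}

\section{Introduction}

In \cite{stenzel}, Stenzel showed that Bergner's Bousfield-Segal spaces \cite{bergner}, which are defined by way of a
coherent fraction operation, are the Segal spaces all of whose arrows are invertible. He also showed that the model
structure $(s\mathbf{S},\mathrm{CB})$ for complete Bousfield-Segal spaces is right proper and interprets type theory
with univalent universes, although it is not a left exact localization of the Reedy model structure
$(s\mathbf{S},R_v)$. These results raise two questions. Are fractions necessary in order to interpret type theory? And
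when does univalence survive a localization which is not left exact? We answer both questions in general, and use the
answers to classify the relevant model structures on bisimplicial sets.

The first question concerns dependent products. The $\infty$-category of a type theory with dependent sums, identity
types and extensional dependent products is locally cartesian closed \cite{kapulkin}, and the $\infty$-category of
$\infty$-categories is not. Directed type theories accordingly either work without unrestricted dependent products, as
in \cite{north}, or admit types which are not categories, as in \cite{rs}. One could still hope for some other model of
the full type theory in which every type carries an $\infty$-category of terms and directed arrows, compatibly with
finite limits. We rule this out: \emph{every left exact functor from a locally cartesian closed $\infty$-category to
Segal spaces takes values in Bousfield-Segal spaces.} No transport along the arrows is assumed, and neither are colimits
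or universes.

The closest earlier result is due to Lumsdaine \cite{lumsdaine}. Answering a question of Awodey, he showed that every
cocategory in an ordinary coherent category is a co-equivalence relation. He also points out that cocategories in an
ordinary topos are cogroupoids because the opposite of a topos is a Mal'cev category, see \cite{ckp}. Neither argument
carries over to homotopy theory. The circle is a cogroup whose arrows are not determined by their endpoints, and it has
counital comultiplications which admit no fractions. In the pointed case, the problem is that of finding inverses for a
coassociative co-H-space. This is classical for simply connected spaces, and for wedges of circles it follows from a
theorem of Kan \cite{kan}. Further results on co-H-spaces which are not simply connected were obtained by Berstein and
Dror \cite{bd} and by Hilton, Mislin and Roitberg \cite{hmr}. Our argument constructs the inverse directly, without
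homology or Whitehead's theorem, and so it applies in every $\infty$-topos.

The second question concerns descent. Gepner and Kock \cite{gk} identified the presentable locally cartesian closed
$\infty$-categories with the semi-left exact localizations of $\infty$-toposes. Among these, the ones with enough
univalent families are the ones which are $\infty$-toposes again, and by Shulman's theorem \cite{shulman} they have
presentations with strict univalent universes. Left exact localizations are examples. The homotopically constant
simplicial spaces form an example of a different kind, which inherits descent because it is closed under colimits. We
prove that these two mechanisms account for all examples: \emph{a semi-left exact localization of an $\infty$-topos is
an $\infty$-topos if and only if it is a colocalization of a subtopos.} This follows from a factorization theorem for
arbitrary right adjoints between $\infty$-toposes which preserve dependent products. Its proof combines Lurie's
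presentation of $\infty$-toposes \cite[6.1.5]{htt} with the higher sheaves of Anel, Biedermann, Finster and Joyal
\cite{abfj}.

Section~\ref{secprelim} fixes notation and recalls the Frobenius condition. In Section~\ref{secfrac} we prove that
dependent products force fractions (Theorem~\ref{thmfrac}). In Section~\ref{seccons} we derive a new characterization
of Bousfield-Segal spaces and treat cocategories, $(\infty,n)$-categories and co-H-objects.

In Section~\ref{secproper} we show that the right proper localizations of the model structure for Segal spaces are the
nullifications of the constant and of the codiscrete simplicial spaces (Theorem~\ref{thmproper}). It follows that
$(s\mathbf{S},\mathrm{CB})$ is the universal right proper localization of the model structure for complete Segal spaces.

Section~\ref{secfact} contains the factorization theorem (Theorem~\ref{thmfact}). In Section~\ref{secclass} we use it to
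show that the univalent localizations of $(s\mathbf{S},R_v)$ form two explicit sequences (Theorem~\ref{thmclass}). Among
them, $(s\mathbf{S},\mathrm{CB})$ is the only non-trivial one whose fibrant objects are complete Segal spaces.

\section{Preliminaries on localizations}\label{secprelim}

We work with $\infty$-categories as in \cite{htt}, and write $\cS$ for the $\infty$-category of spaces and $\cP(\cD)$
for that of presheaves on $\cD$. A functor is \emph{left exact} if it preserves finite limits. An $\infty$-category is
\emph{locally cartesian closed} if it has finite limits and every base change functor $u^*$ has a right adjoint $u_*$,
the dependent product. By a \emph{localization} of a presentable $\infty$-category we mean a reflective and accessibly
embedded full subcategory. A \emph{subtopos} of an $\infty$-topos is a localization with a left exact reflector.

\subsection{Simplicial spaces}

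The Reedy model structure $(s\mathbf{S},R_v)$ on bisimplicial sets presents $s\cS:=\cP(\Delta)$. Left Bousfield
localizations are always taken at sets of maps, so those of $(s\mathbf{S},R_v)$ correspond bijectively to the
localizations of $s\cS$. We regard simplicial sets as levelwise discrete objects of $s\cS$. A simplicial space is
\emph{constant} if all its structure maps are equivalences, and \emph{codiscrete} if the maps $X_n\to X_0^{n+1}$ are
equivalences.

We write $\Seg\subset s\cS$ for the localization spanned by the Segal spaces, and $(s\mathbf{S},\mathrm{S})$ and
$(s\mathbf{S},\mathrm{CS})$ for the model structures for Segal spaces and complete Segal spaces \cite{rezk}. The identity
edge on a vertex $x$ is denoted by $1_x$. Every Segal space $X$ has a homotopy category $\Ho(X)$. This construction
preserves finite products, and takes homotopies between maps to natural isomorphisms.

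A simplicial space $X$ is a \emph{Bousfield-Segal space} if, for all $n\geq 2$, restriction to the edges
$0\to i$ induces an equivalence $X_n\to X_1\times_{X_0}\dots\times_{X_0}X_1$.

\begin{proposition}[{\cite[Theorem 4.5, Corollary 5.3, Lemma 6.4]{stenzel}}]\label{propbs}
The Bousfield-Segal spaces are the Segal spaces $X$ such that $\Ho(X)$ is a groupoid. The complete ones among them are
the constant simplicial spaces.\qed
\end{proposition}

\subsection{The Frobenius condition}

Let $R\colon\cF\to\cE$ be a functor between $\infty$-categories with finite limits, with a left adjoint $L$. The
adjunction satisfies the \emph{Frobenius condition} if the canonical map
\begin{equation}\label{equfrob}
L(Z\times_{RX}RY)\longrightarrow LZ\times_XY
\end{equation}
is an equivalence for all maps $u\colon Y\to X$ in $\cF$ and $Z\to RX$ in $\cE$. Such adjunctions are closed under
composition. If $\cE$ and $\cF$ are locally cartesian closed, then passing to right adjoints turns \eqref{equfrob} into
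the comparison $Ru_*\to(Ru)_*R$. In that case the condition says that $R$ preserves dependent products.

A localization $\cF\subseteq\cE$ is \emph{semi-left exact} if its reflector satisfies the Frobenius condition. Every
subtopos is semi-left exact. So is the inclusion of constant presheaves $\cS\to\cP(\cD)$ whenever $\cD$ has a terminal
object, because its reflector is the colimit functor and colimits in $\cS$ are universal.

\begin{proposition}[{\cite[Propositions 1.3 and 1.4]{gk}, \cite[Lemma 7.3.9]{thesis}}]\label{propsle}
A semi-left exact localization $\cF$ of an $\infty$-topos $\cE$ is locally cartesian closed, and the inclusion preserves
dependent products. A left Bousfield localization of a right proper model category is right proper exactly if it is
semi-left exact.\qed
\end{proposition}

A presentable locally cartesian closed $\infty$-category is an $\infty$-topos if and only if its relatively
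$\kappa$-compact maps have a classifier for all sufficiently large regular $\kappa$ \cite[Theorem 6.1.6.8]{htt}. These
classifiers are univalent families \cite[Section 3]{gk}, which motivates the following term.

\begin{definition}
A localization of an $\infty$-topos is \emph{univalent} if it is semi-left exact and is itself an $\infty$-topos.
\end{definition}

This is a property of the underlying $\infty$-category. We do not discuss the strictification of universes in a given
model category.

Lastly, for a set $\cA$ of spaces, the \emph{nullification} $\cS_\cA\subseteq\cS$ consists of the spaces $X$ such that
$X\to\Map(A,X)$ is an equivalence for all $A\in\cA$. The following lemma is well known, compare \cite{bf}.

\begin{lemma}\label{lemnull}
For a localization $\cF\subseteq\cS$, it is equivalent to be locally cartesian closed, to be semi-left exact, and to be
a nullification.
\end{lemma}

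\begin{proof}
If $\cF$ is locally cartesian closed, both sides of \eqref{equfrob} preserve colimits in $Z\in\cS_{/X}$. They agree when
$Z$ is a point, so $\cF$ is semi-left exact. The converse is part of Proposition~\ref{propsle}.

Let $\cF$ be semi-left exact. It consists of the objects local for some set of maps. Replacing each of these maps by the
units at its domain and codomain, we may assume that they are units $B\to LB$. Let $\cA$ be the set of their fibers. By
\eqref{equfrob} we have $LA\simeq 1$ for $A\in\cA$, so $\cF\subseteq\cS_\cA$. Each of the units is a colimit of maps
$A\to 1$ with $A\in\cA$, so $\cS_\cA\subseteq\cF$. Conversely, a nullification is a modality \cite[Section 2.3]{rss}, so
its reflector inverts all base changes of units. Applied to $Z\times_XY\to LZ\times_XY$, this gives the Frobenius
condition.
\end{proof}

\section{Dependent products force fractions}\label{secfrac}

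In this section we show that a left exact functor $M\colon\cC\to\Seg$ on a locally cartesian closed $\infty$-category
produces only invertible arrows.

The starting point is a familiar consequence of Conduch\'e's criterion \cite{conduche}. The diagonal of a category with
a non-invertible arrow $f$ is not exponentiable, because the factorization $(f,f)=(1,f)\circ(f,1)$ leaves the diagonal.
We cannot apply that criterion to $M(X)$, since $M$ need not preserve dependent products or colimits. Instead, we
construct a family over $X\times X$ whose relevant properties involve finite limits only. Informally, its fiber over
$(x_1,x_2)$ consists of two copies of $X$, with the point $x_1$ of the first attached to the point $x_2$ of the second.
Over the diagonal the two copies can be folded onto one. We will follow the above factorization, change copies halfway,
and fold the result. This produces an inverse of $f$.

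Let $\cC$ have finite limits, let $X\in\cC$, and let $\delta\colon X\to X^2$ be the diagonal. Let $T\in\cC_{/X^2}$ be the
projection $X^3\to X^2$ to the first two factors. It has two sections $s_1,s_2\colon 1\to T$, given by
$s_r(x_1,x_2)=(x_1,x_2,x_r)$. Its base change $T':=\delta^*T\in\cC_{/X}$ is the first projection $X^2\to X$, and both
$\delta^*s_1$ and $\delta^*s_2$ are canonically identified with the section $\delta$. Thus the span
$(\delta^*s_1,\delta^*s_2)$ has a \emph{trivial cocone} $(\id_{T'},\id_{T'})$.

\begin{definition}
A \emph{folded wedge} for $X$ is a commutative square
\begin{equation}\label{equwedge}
\begin{gathered}
\xymatrix{
1\ar[r]^{s_1}\ar[d]_{s_2} & T\ar[d]^{k_1}\\
T\ar[r]_{k_2} & Z
}
\end{gathered}
\end{equation}
in $\cC_{/X^2}$, together with a morphism of cocones $\nabla\colon\delta^*Z\to T'$ from the base change of this square to
the trivial cocone. In particular, $\nabla\circ\delta^*k_r\simeq\id_{T'}$ for $r=1,2$.
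\end{definition}

\begin{lemma}\label{lemwedge}
Suppose $\cC$ is locally cartesian closed, or has finite limits and pushouts which are stable under base change. Then
every object of $\cC$ has a folded wedge.
\end{lemma}

\begin{proof}
In the first case, let $Z:=\delta_*T'$, let \eqref{equwedge} be the transpose of the trivial cocone under
$\delta^*\dashv\delta_*$, and let $\nabla$ be the counit. In the second case, let \eqref{equwedge} be a pushout. Its base
change is a pushout again, and the universal property provides $\nabla$.
\end{proof}

The next lemma contains the actual computation, which takes place in ordinary categories.

\begin{lemma}\label{lemsplit}
Let $f\colon a\to b$ be an arrow of a category $\cX$, regarded as a functor $[1]\to\cX$. Let $\cN$ be a category with a
full subcategory $\cN'$, and let
\[K_1,K_2\colon[1]\times[1]\times\cX\to\cN,\qquad F\colon\cN'\to\cX\]
be functors such that all objects $K_r(i,i,x)$ lie in $\cN'$. Suppose there are
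\begin{enumerate}[label=(\arabic*)]
\item isomorphisms $\theta_{ij}\colon K_1(i,j,f(i))\to K_2(i,j,f(j))$, natural in $(i,j)\in[1]\times[1]$,
\item isomorphisms $FK_r(i,i,x)\cong x$, natural in $(i,x)\in[1]\times\cX$, for $r=1,2$.
\end{enumerate}
Then $f$ is a split epimorphism.
\end{lemma}

\begin{proof}
Write $t$ for the arrow $0\to 1$ of $[1]$, and denote identity arrows by their objects. Let $w$ be the composite
\[K_1(0,0,b)\xrightarrow{K_1(t,0,b)}K_1(1,0,b)\xrightarrow{\theta_{10}}K_2(1,0,a)\xrightarrow{K_2(1,t,a)}K_2(1,1,a).\]
Naturality of $\theta$ at $(1,t)$ says that $K_2(1,t,f)\circ\theta_{10}=\theta_{11}\circ K_1(1,t,b)$. Hence
\[K_2(1,1,f)\circ w=K_2(1,t,f)\circ\theta_{10}\circ K_1(t,0,b)=\theta_{11}\circ K_1(t,t,b).\]
Since $\cN'$ is full, it contains $w$, $K_2(1,1,f)$, $K_1(t,t,b)$, $\theta_{11}$ and $\theta_{11}^{-1}$. We may thus apply
$F$ to the two outer terms. By (2) the arrow $FK_1(t,t,b)$ is invertible, and so $FK_2(1,1,f)$ is a split epimorphism.
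By (2) again, it is isomorphic to $f$.
\end{proof}

\begin{theorem}\label{thmfrac}
Suppose $\cC$ is locally cartesian closed, or has finite limits and pushouts which are stable under base change. Then
every left exact functor $M\colon\cC\to\Seg$ takes values in Bousfield-Segal spaces.
\end{theorem}

\begin{proof}
Let $X\in\cC$, choose a folded wedge for $X$, and let $f\colon\Delta^1\to M(X)$ be an edge. Write
$Q:=\Delta^1\times\Delta^1$. Base change along $f\times f\colon Q\to M(X)^2\simeq M(X^2)$ and along $f$ defines functors
\[\Phi\colon\cC_{/X^2}\to\Seg_{/Q},\quad W\mapsto Q\times_{M(X^2)}M(W),\]
\[\Psi\colon\cC_{/X}\to\Seg_{/\Delta^1},\quad W\mapsto\Delta^1\times_{M(X)}M(W).\]
As $M$ preserves products, we have $\Phi(1)\simeq Q$ and $\Phi(T)\simeq Q\times M(X)$, and $\Phi(s_r)$ is the graph of
$f\circ\pr_r$. Likewise $\Psi(T')\simeq\Delta^1\times M(X)$. As $M$ also preserves pullbacks, base change along the
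diagonal $\Delta^1\to Q$ yields an equivalence
\begin{equation}\label{equdiag}
\Delta^1\times_Q\Phi(W)\simeq\Psi(\delta^*W),
\end{equation}
natural in $W\in\cC_{/X^2}$.

Let $N:=\Phi(Z)$ and $N':=\Delta^1\times_QN$. The diagonal of $Q$ is the nerve of a full inclusion of posets. So $N'$
consists of those simplices of $N$ all of whose vertices lie over $(0,0)$ or $(1,1)$, and $\Ho(N')$ is a full subcategory
of $\Ho(N)$.

Applying $\Phi$ to \eqref{equwedge}, we obtain maps $K_1,K_2\colon Q\times M(X)\to N$ over $Q$ and a homotopy
\[K_1\circ(\id,f\circ\pr_1)\simeq K_2\circ(\id,f\circ\pr_2).\]
Let $F$ be the composite
\[N'\simeq\Psi(\delta^*Z)\xrightarrow{\Psi(\nabla)}\Psi(T')\simeq\Delta^1\times M(X)\to M(X).\]
By naturality of \eqref{equdiag}, the restriction of $K_r$ over the diagonal is $\Psi(\delta^*k_r)$. Its composite with
$F$ is therefore homotopic to the projection $\Delta^1\times M(X)\to M(X)$.

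On homotopy categories these are the data of Lemma~\ref{lemsplit}, so $f$ is a split epimorphism in $\Ho(M(X))$. A
category in which every arrow is a split epimorphism is a groupoid, and we conclude by Proposition~\ref{propbs}.
\end{proof}

\begin{remark}
It does not suffice that $M$ preserves finite products. The fundamental category functor on the ordinary topos of
simplicial sets does so, and it takes $\Delta^1$ to $[1]$.
\end{remark}

\section{Further consequences}\label{seccons}

We first note that the conclusion of Theorem~\ref{thmfrac} cannot be improved.

\begin{corollary}
A Segal space is a Bousfield-Segal space if and only if it is a value of a left exact functor from a locally cartesian
closed $\infty$-category to $\Seg$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thmfrac}. For the other, the \v{C}ech nerve is a left exact functor $\cS^{[1]}\to\Seg$ on
an $\infty$-topos. Let $X$ be a Bousfield-Segal space. Its completion $X\to\widehat{X}$ is a Dwyer-Kan equivalence
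\cite[Section 14]{rezk}, so $\widehat{X}$ is constant at some space $B$ by Proposition~\ref{propbs}. Full faithfulness
says that $X_1\simeq X_0\times_BX_0$, and hence $X$ is the \v{C}ech nerve of $X_0\to B$.
\end{proof}

A cosimplicial object $I^\bullet$ in $\cC$ is a \emph{cocategory} if $\Map(I^\bullet,X)$ is a Segal space for all
$X\in\cC$. It is a \emph{cogroupoid} if these are Bousfield-Segal spaces. Since $\Map(I^\bullet,-)$ is left exact, we
obtain the following.

\begin{corollary}
Let $\cC$ be as in Theorem~\ref{thmfrac}, for instance an $\infty$-topos. Then every cocategory in $\cC$ is a
cogroupoid.\qed
\end{corollary}

\begin{corollary}\label{corncat}
Let $\cC$ be as in Theorem~\ref{thmfrac} and let $n\geq 1$. Every left exact functor
$\cC\to\mathrm{Cat}_{(\infty,n)}$ takes values in $\infty$-groupoids. The locally cartesian closed localizations of
$\mathrm{Cat}_{(\infty,n)}$ are exactly the nullifications $\cS_\cA$ of the $\infty$-category of $\infty$-groupoids.
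\end{corollary}

\begin{proof}
We model $(\infty,n)$-categories by complete $n$-fold Segal spaces \cite[Section 2.1]{tft}, whose limits are computed
levelwise. Let $Y$ be a value of the functor. For $1\leq i\leq n$, the simplicial spaces
$Y_{k_1,\dots,k_{i-1},\bullet,0,\dots,0}$ are complete Segal spaces. They are constant by Theorem~\ref{thmfrac} and
Proposition~\ref{propbs}. By descending induction on $i$, it follows that $Y$ is constant in its last $n-i+1$ variables,
and so $Y$ is an $\infty$-groupoid. For the second statement, apply the first to the inclusion of the localization and
use Lemma~\ref{lemnull}.
\end{proof}

In the pointed case, no coherence beyond associativity up to homotopy is required. For pointed objects $I$ and $X$ of
$\cC$, write $[I,X]$ for the set of homotopy classes of pointed maps. A comultiplication $I\to I\vee I$ which is counital
and coassociative up to homotopy gives these sets a monoid structure, natural in $X$.

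\begin{theorem}\label{thmcoh}
Let $\cC$ be as in Theorem~\ref{thmfrac} and let $I$ be a pointed object of $\cC$. Every natural monoid structure on the
sets $[I,X]$ is a group structure. In particular, every homotopy coassociative co-H-object in an $\infty$-topos is a
cogroup in the pointed homotopy category.
\end{theorem}

\begin{proof}
Let $X$ be an object with base point $x_0$, let $G:=[I,X]$, and choose a folded wedge for $X$. Write $p\colon Z\to X^2$
for the structure map, $j\colon Z'\to Z$ for the base change of $\delta$ along $p$, and
\[k_r':=\delta^*k_r\colon X^2\to Z',\qquad q:=\pr_2\circ\nabla\colon Z'\to X.\]
The square \eqref{equwedge} is a diagram under $X^2$, and its base change together with $\nabla$ is a diagram under $X$.
So $x_0$ turns all these maps, and the homotopies between them, into pointed ones. The induced homomorphisms of monoids
satisfy, for all $x,y,z\in G$,
\begin{align*}
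pk_r(x,y,z)&=(x,y), & k_1(x,y,x)&=k_2(x,y,y),\\
jk'_r(x,z)&=k_r(x,x,z), & qk'_r(x,z)&=z.
\end{align*}
Given $f\in G$, let $w:=k_1(f,1,1)\cdot k_2(1,f,1)\in[I,Z]$. Then $p(w)=(f,f)$, so $w=j(w')$ for some $w'\in[I,Z']$. By
associativity,
\begin{align*}
j\bigl(w'\cdot k'_2(1,f)\bigr)&=k_1(f,1,1)\cdot k_2(1,f,f)=k_1(f,1,1)\cdot k_1(1,f,1)\\
&=k_1(f,f,1)=jk'_1(f,1).
\end{align*}

We claim that $v:=k_1(f,f,1)$ has only one preimage under $j$. The pointed mapping space $\Map_*(I,Z')$ is the pullback
of
\[\Map_*(I,Z)\xrightarrow{p}\Map_*(I,X)^2\xleftarrow{\delta}\Map_*(I,X).\]
Every component which lies over $v$ also lies over $f$. By the Mayer-Vietoris sequence, the set of these components is a
quotient of the set of cosets of the image of
\[p_*\colon\pi_1(\Map_*(I,Z),v)\to\pi_1(\Map_*(I,X)^2,(f,f)).\]
But $v$ is the image of $(f,f)$ under the pointed section $k_1(-,-,x_0)$ of $p$. So $p_*$ is surjective, which proves the
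claim.

It follows that $w'\cdot k_2'(1,f)=k'_1(f,1)$, and applying $q$ gives $q(w')\cdot f=1$. Thus every element of $G$ has a
left inverse, and $G$ is a group.
\end{proof}

\begin{remark}
Without associativity there need not be fractions. The word $m(x,y)=xy^2xy^{-1}x^{-1}$ defines a counital
comultiplication on the circle. For a transposition $x$ and a $3$-cycle $y$ in $\Sigma_3=[S^1,B\Sigma_3]$ we have
$m(x,y)=x=m(x,1)$, so $m(x,-)$ is not a bijection.
\end{remark}

\section{Right proper localizations of Segal spaces}\label{secproper}

By Theorem~\ref{thmfrac}, the fibrant objects of a right proper localization of $(s\mathbf{S},\mathrm{S})$ have
fractions. In this section we use the single fraction $1_x/f$ to determine all such localizations.

\begin{lemma}\label{lemdich}
Let $\cF$ be a semi-left exact localization of $s\cS$ which is contained in $\Seg$. Then all objects of $\cF$ are
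constant, or all objects of $\cF$ are codiscrete.
\end{lemma}

\begin{proof}
Suppose first that $s_0\colon X_0\to X_1$ is surjective on components for all $X\in\cF$. For every vertex $x$ of such an
$X$, the levelwise loop objects $\Omega^k_xX$ lie in $\cF$ as well. So $s_0$ is surjective on all homotopy groups. It
also has a retraction, and hence is an equivalence. By the Segal condition, $X$ is constant.

Otherwise, there is an $X\in\cF$ with an edge $f\colon x\to y$ such that $f\not\sim 1_x$, where $\sim$ denotes the
relation of lying in the same component. By Proposition~\ref{propsle} and Theorem~\ref{thmfrac}, $X$ is a Bousfield-Segal
space. So there is a simplex $\sigma\colon\Delta^2\to X$ with $d_2\sigma\sim f$ and $d_1\sigma\sim 1_x$.

We claim that $d_0\sigma\not\sim 1_x$. By the Segal condition, $s_1\colon X_1\to X_2$ is the base change of
$s_0\colon X_0\to X_1$ along $d_0\colon X_2\to X_1$. Thus $d_0\sigma\sim 1_x$ would give $\sigma\sim s_1h$ for some edge
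$h$, and then $f\sim d_2\sigma\sim h\sim d_1\sigma\sim 1_x$.

Consider the fiber $P:=\Delta^2\times_X1$ of $\sigma$ over $x\colon 1\to X$. It has no edges over the edges $01$ and $12$
of $\Delta^2$, so $P\to\Delta^2$ factors through $\Delta^{\{0,2\}}\sqcup\Delta^{\{1\}}$. On $\Delta^{\{0,2\}}$, the map
$\sigma$ is homotopic to the constant map at $x$. Writing $P'$ for the part of $P$ over the vertex $1$, the base change
of the spine inclusion $\Lambda^2_1\to\Delta^2$ to $P$ is therefore
\[(\partial\Delta^1\times\Omega_xX)\sqcup P'\longrightarrow(\Delta^1\times\Omega_xX)\sqcup P'.\]
The reflector inverts the spine inclusion, and so it inverts this map by the Frobenius condition for $x\colon 1\to X$. It
then also inverts its retract $\partial\Delta^1\to\Delta^1$. Hence every $Y\in\cF$ satisfies $Y_1\simeq Y_0\times Y_0$,
and is codiscrete by the Segal condition.
\end{proof}

\begin{theorem}\label{thmproper}
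A left Bousfield localization of $(s\mathbf{S},\mathrm{S})$ is right proper if and only if there is a set $\cA$ of spaces
such that its local objects are either
\begin{enumerate}[label=(\arabic*)]
\item the constant simplicial spaces $X$ with $X_0\in\cS_\cA$, or
\item the codiscrete simplicial spaces $X$ with $X_0\in\cS_\cA$.
\end{enumerate}
The right proper localizations of $(s\mathbf{S},\mathrm{CS})$ are those in (1). In particular, they are all localizations
of $(s\mathbf{S},\mathrm{CB})$.
\end{theorem}

\begin{proof}
The constant and the codiscrete objects each form a semi-left exact localization of $s\cS$, which is equivalent to $\cS$
via $X\mapsto X_0$. Indeed, the second is a subtopos. The localizations in (1) and (2) are thus composites of semi-left
exact ones by Lemma~\ref{lemnull}, and are right proper by Proposition~\ref{propsle}.

Conversely, let $\cF\subseteq\Seg$ be semi-left exact in $s\cS$. By Lemma~\ref{lemdich} it lies in one of these two
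copies of $\cS$. That copy is closed under limits in $s\cS$, so $\cF$ is semi-left exact in it, and hence is a
nullification by Lemma~\ref{lemnull}. The last two statements follow since complete Bousfield-Segal spaces are constant.
\end{proof}

\section{Univalent localizations are colocalizations of subtoposes}\label{secfact}

A geometric morphism is \emph{locally contractible} if its inverse image has a left adjoint which satisfies the Frobenius
condition; see \cite{mw} for a study of this notion. Inverse images of such morphisms and inclusions of subtoposes are
both right adjoints which preserve dependent products. In this section we show that they generate all others. The
substance of this statement is that such a right adjoint preserves \emph{colimits} once its codomain is replaced by a
suitable subtopos.

We proceed in two steps. First we force the functor to preserve colimits by a left exact localization of its codomain.
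Then we use the Frobenius condition to show that this localization leaves the values of the functor unchanged. For the
second step we need the following description of left exact localizations, which is the main theorem of \cite{abfj}.

\begin{proposition}[\cite{abfj}]\label{propabfj}
Let $\Sigma$ be a set of maps in an $\infty$-topos $\cE$. Call an object a $\Sigma$-sheaf if it is local for all base
changes of the maps in $\Sigma$ and of their iterated diagonals. Then the $\Sigma$-sheaves form a subtopos of $\cE$,
whose reflector is universal among the left exact cocontinuous functors which invert $\Sigma$.\qed
\end{proposition}

Fix a functor $R\colon\cF\to\cE$ between $\infty$-toposes, with a left adjoint $L$. Choose a regular cardinal $\kappa$
such that $\cF$ is $\kappa$-accessible, the full subcategory $\cD\subset\cF$ of $\kappa$-compact objects is closed under
finite limits, and $R$ preserves $\kappa$-filtered colimits \cite[Propositions 5.4.7.4 and 5.4.7.7]{htt}. Let $y$ be the
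Yoneda embedding of $\cD$, and let
\[\rho\colon\cP(\cD)\to\cF,\qquad g\colon\cP(\cD)\to\cE\]
be the cocontinuous extensions of the inclusion and of $R|_\cD$. Both are left exact by \cite[Proposition 6.1.5.2]{htt},
because $\cF$ and $\cE$ are $\infty$-toposes. The right adjoint $\nu$ of $\rho$ is fully faithful and preserves
$\kappa$-filtered colimits. The functors $g\nu$ and $R$ agree on $\cD$ and preserve $\kappa$-filtered colimits, so
\begin{equation}\label{equgnu}
g\nu\simeq R.
\end{equation}
Let $\mathcal{W}$ be the class of maps inverted by $\rho$. It is closed under base change and diagonals, and it is
generated by a set $\Sigma$ as a strongly saturated class.

\begin{lemma}\label{lembase}
If $R$ preserves dependent products, then $L$ inverts every base change of $g(w)$, for every $w\in\mathcal{W}$.
\end{lemma}

\begin{proof}
Let $w\colon A\to B$ be in $\mathcal{W}$ and let $Z\to gB$ be a map in $\cE$. Write $B\simeq\colim_\alpha yd_\alpha$, and
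put $A_\alpha:=A\times_Byd_\alpha$ and $Z_\alpha:=Z\times_{gB}Rd_\alpha$. The functor $g$ is left exact and cocontinuous,
and colimits in $\cE$ are universal. Hence $Z\times_{gB}gA\to Z$ is the colimit of the maps
$Z_\alpha\times_{Rd_\alpha}gA_\alpha\to Z_\alpha$. The maps $A_\alpha\to yd_\alpha$ lie in $\mathcal{W}$, so we may assume
that $B=yd$ is representable.

Write $A\simeq\colim_\beta ye_\beta$ over $yd$. The assumption $w\in\mathcal{W}$ says that $\colim_\beta e_\beta\to d$ is
an equivalence in $\cF$. By universality of colimits in $\cE$, the Frobenius condition, and universality of colimits in
$\cF$, we obtain equivalences
\[L(Z\times_{Rd}gA)\simeq\colim_\beta L(Z\times_{Rd}Re_\beta)\simeq\colim_\beta\,(LZ\times_de_\beta)\simeq LZ\]
over $LZ$.
\end{proof}

\begin{theorem}\label{thmfact}
For a right adjoint $R\colon\cF\to\cE$ between $\infty$-toposes, the following are equivalent.
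\begin{enumerate}[label=(\arabic*)]
\item $R$ preserves dependent products.
\item $R$ takes values in a subtopos $\cE'\subseteq\cE$ such that $R\colon\cF\to\cE'$ is the inverse image of a locally
contractible geometric morphism.
\end{enumerate}
In this case there is a largest subtopos $\cE'$ as in (2).
\end{theorem}

\begin{proof}
Condition (2) implies (1) since the Frobenius condition is stable under composition. Assume (1), let $\cE'$ be the
subtopos of $g(\Sigma)$-sheaves, and let $a\colon\cE\to\cE'$ be its reflector.

As $g$ is left exact, the iterated diagonals of the maps in $g(\Sigma)$ lie in $g(\mathcal{W})$. By Lemma~\ref{lembase},
all their base changes are inverted by $\Map(-,RY)\simeq\Map(L-,Y)$ for every $Y\in\cF$. So $R$ takes values in $\cE'$.

The cocontinuous functor $ag$ inverts $\Sigma$, and hence $ag\simeq h\rho$ for a cocontinuous functor
$h\colon\cF\to\cE'$. By \eqref{equgnu} we have
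\[h\simeq h\rho\nu\simeq ag\nu\simeq aR\simeq R.\]
Thus $R\colon\cF\to\cE'$ preserves colimits as well as limits, and is the inverse image of a geometric morphism. Its left
adjoint is the restriction of $L$, which satisfies the Frobenius condition because $\cE'$ is closed under pullbacks in
$\cE$.

Finally, let $\cE''$ be any subtopos as in (2), with reflector $a''$. The functors $a''g$ and $R\rho$ from $\cP(\cD)$ to
$\cE''$ are cocontinuous and agree on $\cD$, so they are equivalent. Therefore $a''$ inverts $g(\Sigma)$, and
$\cE''\subseteq\cE'$ by Proposition~\ref{propabfj}.
\end{proof}

\begin{corollary}\label{coruniv}
For a semi-left exact localization $\cF$ of an $\infty$-topos $\cE$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\cF$ is univalent.
\item There is a subtopos $\cE'\subseteq\cE$ which contains $\cF$ and in which $\cF$ is closed under colimits.
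\item There is a subtopos $\cE'\subseteq\cE$ which contains $\cF$ as a coreflective subcategory.
\end{enumerate}
If the objects of $\cF$ generate $\cE$ under colimits, these conditions hold if and only if $\cF$ is a subtopos.
\end{corollary}

\begin{proof}
Theorem~\ref{thmfact} shows that (1) implies (2). Conversely, if (2) holds, then finite limits and colimits in $\cF$ are
computed in $\cE'$, so $\cF$ inherits Giraud's axioms \cite[Theorem 6.1.0.6]{htt}. Conditions (2) and (3) are equivalent
by the adjoint functor theorem. If $\cF$ generates $\cE$, it also generates $\cE'$, and then (2) forces $\cF=\cE'$.
\end{proof}

\begin{example}
Let $\cE$ be the $\infty$-topos of sheaves on smooth schemes over a field, for any subcanonical topology which refines
the Zariski topology. The $\mathbb{A}^1$-invariant sheaves form a semi-left exact localization $\cF$, since they are the
objects of a modality. It contains every smooth locally closed subscheme of a split torus. Such schemes generate $\cE$,
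because $\mathbb{A}^1$ is covered by two copies of $\mathbb{G}_m$. If $\cF$ were an $\infty$-topos, its reflector would
thus be left exact. It would preserve the monomorphism $\mathbb{G}_m\to\mathbb{A}^1$, so $\mathbb{G}_m$ would be
subterminal, which it is not. For the Nisnevich topology, the conclusion that $\cF$ is not an $\infty$-topos is due to
Spitzweck and {\O}stv{\ae}r \cite{so}.
\end{example}

\section{The univalent localizations of simplicial spaces}\label{secclass}

We finish by applying Corollary~\ref{coruniv} to $s\cS$. It splits the classification into two problems: to find the
subtoposes of $s\cS$, and to find their full subcategories closed under limits, colimits and exponentials.

For $-1\leq n\leq\infty$, let $\cE_n\subseteq s\cS$ consist of the $n$-coskeletal objects. These are the objects local
for the boundary inclusions $\partial\Delta^k\to\Delta^k$ with $k>n$. They form a subtopos, which restriction identifies
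with $\cP(\Delta_{\leq n})$. So $\cE_{-1}$ is trivial, $\cE_0$ consists of the codiscrete objects, and $\cE_\infty=s\cS$.
For $n\geq 1$, let $\cK_n\subset\cE_n$ correspond to the constant presheaves on $\Delta_{\leq n}$. Explicitly, $\cK_n$
consists of the simplicial spaces
\begin{equation}\label{equkn}
[k]\mapsto\Map(|\mathrm{sk}_n\Delta^k|,A),\qquad A\in\cS.
\end{equation}
Each $\cK_n$ is equivalent to $\cS$, and $\cK_\infty$ is presented by $(s\mathbf{S},\mathrm{CB})$. The first lemma is the
analogue of a well known fact about simplicial sets.

\begin{lemma}\label{lemsub}
The subtoposes of $s\cS$ are the $\cE_n$ for $-1\leq n\leq\infty$.
\end{lemma}

\begin{proof}
Let $\cE'$ be a subtopos with reflector $a$. Every proper subobject of $\Delta^k$ lies in $\partial\Delta^k$, and $a$
preserves monomorphisms. So if $a$ inverts the inclusion of some proper subobject of $\Delta^k$, it inverts
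$\partial\Delta^k\to\Delta^k$. Moreover, the preimage of $\partial\Delta^m$ under a surjection $\Delta^k\to\Delta^m$ is a
proper subobject. Hence there is an $n$ such that $a$ inverts $\partial\Delta^k\to\Delta^k$ exactly for $k>n$.

Thus $\cE'$ is a subtopos of $\cE_n\simeq\cP(\Delta_{\leq n})$, and its reflector inverts no proper inclusion into a
representable presheaf on $\Delta_{\leq n}$. By base change, the only monomorphisms it inverts are equivalences. So it
inverts only $\infty$-connected maps \cite[Proposition 6.5.2.16]{htt}. In a presheaf $\infty$-topos these are
equivalences, and therefore $\cE'=\cE_n$.
\end{proof}

For the second problem, we linearize a non-constant object and extract injective cogenerators from it.

\begin{lemma}\label{lemsets}
Let $1\leq n\leq\infty$, and let $\cF_0$ be a replete full subcategory of the ordinary category of presheaves of sets on
$\Delta_{\leq n}$ which is closed under limits, colimits and exponentials. If $\cF_0$ contains a non-constant presheaf,
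then it contains all presheaves.
\end{lemma}

\begin{proof}
The subcategory $\cF_0$ is closed under retracts. If it contains $X$, it also contains the levelwise free vector space
$\Q[X]$. Indeed, the functor $\Q[-]$ on sets preserves filtered colimits, so $\Q[X]$ is a colimit of finite powers of $X$.

By the Dold-Kan correspondence, presheaves of rational vector spaces on $\Delta_{\leq n}$ are equivalent to chain
complexes concentrated in the degrees from $0$ to $n$. Here $\Q[X]$ corresponds to the normalized chain complex $N(X)$.
For $0\leq j<n$, let $D_j$ correspond to the complex $\id\colon\Q\to\Q$ in degrees $j+1$ and $j$, and let $K(\Q,j)$
correspond to $\Q$ in degree $j$. If $n$ is finite, let $D_n$ correspond to $\Q$ in degree $n$. Every complex is a direct
sum of copies of these. Chain maps $C\to D_j$ are the same as linear forms on $C_j$. It follows that every complex embeds
into a product of copies of the $D_j$. It also follows that each $D_j$ is injective as a presheaf of sets, since $N$
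preserves monomorphisms. We proceed in three steps.

First, $\cF_0$ contains some $D_j$. Let $X\in\cF_0$ be non-constant. Then $N(X)$ is non-zero in some positive degree, so
$\Q[X]$ has a summand $D_j$, or a summand $K:=K(\Q,j)$ with $0<j<n$. In the latter case $K\in\cF_0$. The $j$-simplices of
$K$ are the rational numbers, and only $0$ is degenerate. There is a $(j+1)$-simplex with faces $(1,2,1,0,\dots,0)$,
since their alternating sum vanishes. Its boundary in $N(K)$ is $2[1]-[2]\neq 0$, so $\Q[K]$ has a summand $D_j$.

Second, $\cF_0$ contains the codiscrete presheaf $J$ on two vertices. Let $D$ be one of the $D_j$ in $\cF_0$. The
exponential $D^D\in\cF_0$ is injective, and it has two distinct vertices, the identity and the zero map. By injectivity
there is a map $J\to D^D$ which takes the vertices of $J$ to these two. Maps into $J$ correspond to arbitrary functions on
vertices, so this map has a retraction.

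Third, $J$ has two non-degenerate simplices $a_k=(0,1,0,\dots)$ and $b_k=(1,0,1,\dots)$ in each degree $k$. In $N(J)$ we
have
\[\partial a_k=b_{k-1}+(-1)^ka_{k-1},\qquad\partial b_k=a_{k-1}+(-1)^kb_{k-1}\]
for $k\geq 1$, so these differentials all have rank one. Thus $\Q[J]$ has a summand $D_j$ for every $j<n$. If $n$ is
finite, it also has a summand $D_n$, as there is a non-zero cycle in degree $n$. Hence all $D_j$ lie in $\cF_0$.

Now every presheaf $Y$ embeds into $\Q[Y]$, and thereby into an object $P\in\cF_0$. In the same way $P\sqcup_YP$ embeds
into an object $P'\in\cF_0$. Then $Y$ is the equalizer of two maps $P\to P'$, and so $Y\in\cF_0$.
\end{proof}

\begin{theorem}\label{thmclass}
A left Bousfield localization of $(s\mathbf{S},R_v)$ is right proper and presents an $\infty$-topos if and only if its
local objects form one of the subcategories
\[\cE_n\quad(-1\leq n\leq\infty)\qquad\text{or}\qquad\cK_n\quad(1\leq n\leq\infty).\]
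\end{theorem}

\begin{proof}
The $\cE_n$ are subtoposes, and $\cK_n\simeq\cS$ is semi-left exact in $\cE_n$. So all of these are univalent.

Conversely, let $\cF\subseteq s\cS$ be univalent. By Corollary~\ref{coruniv} and Lemma~\ref{lemsub}, there is an $n$ such
that $\cF$ is contained in $\cE_n\simeq\cP(\Delta_{\leq n})$ and is closed there under limits and colimits. It is also
closed under exponentials, by Proposition~\ref{propsle}. It contains the constant presheaves, which are the colimits of
the terminal object. For $n\leq 0$ this gives $\cF=\cE_n$, so let $n\geq 1$.

The inclusion of $\cF$ into $\cP(\Delta_{\leq n})$ is left exact and cocontinuous, and hence commutes with $0$-truncation
\cite[Proposition 5.5.6.28]{htt}. The $0$-truncated objects of $\cF$ therefore form a subcategory $\cF_0$ of presheaves of
sets which is closed under limits, colimits and exponentials.

If $\cF_0$ contains a non-constant presheaf, it contains all representables by Lemma~\ref{lemsets}, and so $\cF=\cE_n$.
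Otherwise, let $X\in\cF$. The presheaves $\pi_0X$ and $\pi_0\Omega^m_xX$ lie in $\cF_0$ for all $x\in X_0$ and $m\geq 1$,
so they are constant. This says that the maps $X_0\to X_k$ for $k\leq n$ are bijective on components and on all homotopy
groups. Hence $X$ is constant on $\Delta_{\leq n}$, and $\cF=\cK_n$.
\end{proof}

\begin{corollary}
The only univalent localizations of $s\cS$ which consist of Segal spaces are $\cE_{-1}$, $\cE_0$ and $\cK_\infty$. The
model structure $(s\mathbf{S},\mathrm{CB})$ is the only non-trivial left Bousfield localization of
$(s\mathbf{S},\mathrm{CS})$ which is right proper and presents an $\infty$-topos.
\end{corollary}

\begin{proof}
For $1\leq n<\infty$, take $A=S^n$ in \eqref{equkn}. The resulting object has value $S^n$ in degrees $0$ and $1$, and
value $\Map(S^n,S^n)$ in degree $n+1$. It is neither constant nor codiscrete. By Lemma~\ref{lemdich}, neither $\cK_n$ nor
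$\cE_n$ consists of Segal spaces, and clearly $\cE_\infty$ does not. The three remaining localizations do. Of these,
$\cE_{-1}$ is trivial, and $\cE_0$ contains the nerve of the free isomorphism, which is not complete.
\end{proof}

\end{document}
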